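\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RHom}{R\mathcal H om}

\title[Gabor frames and Cayley tori]{Gaussian Gabor frames, Cayley tori and an obstruction beyond subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luef and Wang proposed that the frame property of a multivariate Gaussian Gabor system is decided by the covolume as soon as the underlying complex torus has no subvarieties. We show that this principle fails for periodic sets. There is a four-dimensional complex torus without subvarieties, and a set of six half-periods on it, whose Gaussian Gabor system is incomplete at density $25/24$ and is not a Riesz sequence at density $2/3$. On other tori without subvarieties the same configuration behaves as its density predicts, so no density criterion exists on this class. The obstruction is present on a whole family of tori with ${\rm Spin}(3,4)$ symmetry. We construct it on products of dual abelian surfaces, from the translates of the ideal of a point, and carry it to the transcendental members by unipotent dynamics.
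\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in $\R^{2n}$ of covolume $|\Gamma|$ and let $S$ be a union of $k$ cosets of $\Gamma$. We call $S$ a periodic set of density $D(S):=k/|\Gamma|$. Its Gaussian Gabor system $(g,S)$ consists of the functions
$$
(\pi_sg)(t):=e^{2\pi i\xi^Tt}g(t-x),\qquad s=(\xi,x)\in S,\qquad g(t):=e^{-\pi|t|^2}.
$$
We identify $(\xi,x)$ with $\xi+ix\in\C^n$. For $n=1$, the system is a frame for $L^2(\R)$ exactly when $D(S)>1$, and a Riesz sequence exactly when $D(S)<1$ \cite{Lyu,Seip,SW}. For $n>1$ these conditions remain necessary \cite{Lin,GHOR} but are not sufficient \cite{GL}. Luef and Wang \cite{LW} connected the failure with the subvarieties of the complex torus, and introduced the following notion.

\begin{definition}
A lattice $\Gamma$ in $\C^n$ is transcendental if $\C^n/\Gamma$ has no analytic subvariety of dimension $1\le d<n$.
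\end{definition}

They proved a sufficient covolume condition for transcendental lattices and conjectured that covolume alone decides the frame property on this class \cite[Conjecture A]{LW}. Such a criterion can only have the threshold $1$. Indeed, there are product frames of every covolume below $1$, the frame property is open \cite{FK}, and transcendental lattices are dense. The hypothesis concerns only the torus, so the underlying question is the following.

\medskip\noindent
\textbf{Problem}: Let $\Gamma$ be transcendental. Does the density of a $\Gamma$-periodic set $S$ decide whether $(g,S)$ is a frame, and whether it is a Riesz sequence?

\medskip

The answer is negative on both sides of the critical density.

\begin{theorem}[First main theorem]\label{th:1}
There are a transcendental lattice $\Gamma$ in $\C^4$ and a union $S\subset\frac12\Gamma$ of six cosets of $\Gamma$ such that, for $t>0$:
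\begin{itemize}
\item[(1)] if $D(tS)\ge 2/3$, then $(g,tS)$ is not a Riesz sequence;
\item[(2)] if $D(tS)\le 25/24$, then $(g,tS)$ is not complete in $L^2(\R^4)$.
\end{itemize}
\end{theorem}

The set is explicit. Write the points of $\Z^8$ as $(p,q)$ with $p,q\in\Z^4$, and put
\begin{equation}\label{eq:S0}
\begin{aligned}
S_0&:=\{(p,q)\in\Z^8:\ (p_1+q_2)(p_2+q_1)+(p_3+q_4)(p_4+q_3)\ \text{is odd}\},\\
\Gamma_0&:=\{(p,q)\in\Z^8:\ p_1+q_2,\ p_2+q_1,\ p_3+q_4,\ p_4+q_3\ \text{are even}\}.
\end{aligned}
\end{equation}
Then $S_0$ consists of six of the sixteen cosets of $\Gamma_0$ in $\Z^8$. Theorem \ref{th:1} holds for $(\Gamma,S)=(A\Gamma_0,AS_0)$, where $A:\R^8\to\C^4$ is one of the real linear isomorphisms described in section \ref{se:I}. Our second result shows that changing the threshold does not help.

\begin{theorem}[Second main theorem]\label{th:2}
Let $2/3\le\delta\le25/24$ and $\delta\neq1$. There are real linear isomorphisms $A,A':\R^8\to\C^4$ such that $A\Gamma_0$ and $A'\Gamma_0$ are transcendental, $D(AS_0)=D(A'S_0)=\delta$, and:
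\begin{itemize}
\item[(1)] if $\delta<1$, then $(g,A'S_0)$ is a Riesz sequence and $(g,AS_0)$ is not;
\item[(2)] if $\delta>1$, then $(g,A'S_0)$ is a frame and $(g,AS_0)$ is not complete.
\end{itemize}
\end{theorem}

\noindent
\textbf{Remark.} \emph{Our examples have six cosets. We do not decide whether every single transcendental lattice of covolume below $1$ gives a frame. The theorems show that no argument which applies equally to finite unions of cosets can prove this. We also do not claim that $25/24$ is optimal; it comes from an averaging step, and we expect that it can be replaced by any number below $3/2$.}

\medskip

Both theorems are derived from Theorem A below.

\tableofcontents

\subsection{Background}

The sufficient conditions of Luef--Wang \cite{LW} and Luef--Testorf--Wang \cite{LTW} rest on Seshadri constants and pseudoeffective thresholds. On a transcendental torus these depend only on the volume, so they cannot distinguish the two sets in Theorem \ref{th:2}. Gr\"ochenig--Lyubarskii \cite{GL} obtained non-frames of density above one from Weierstrass functions, and their tori contain elliptic curves. Frames near the critical density in two variables appear in \cite{RUZ}. The recent obstructions in \cite{DLT,UZ} occur at rational densities. The obstruction found here needs no subvariety and persists over an interval of densities.

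Several ideas come from algebraic geometry. Our tori belong to the type of ${\rm Spin}(7)$ family studied by O'Grady \cite{OG} and Markman \cite{Mar} in connection with generalized Kummer varieties. The complex $\mathcal K$ of section \ref{se:K} is modelled on the relative extension sheaves which Markman deforms along such families. We use no deformation theorem for sheaves, and pass instead to limits of entire functions. The resolution in Lemma \ref{le:res} is known from Yanagida--Yoshioka \cite{YY} and Rojas \cite{Roj}, and rational twists are used as in Jiang--Pareschi \cite{JP}. Ratner's theorem enters as in Entov--Verbitsky \cite{EV}.

\subsection{Part I: Interpolation in Bargmann--Fock space}\label{se:I}

It is convenient to fix the set $S_0\subset\R^8$ and to vary the complex structure. A \emph{Hermitian structure} on a real vector space is a pair $(J,B)$, where $J^2=-I$ and $B$ is a $J$-invariant alternating form with $B(Jv,v)>0$ for $v\ne0$. It defines the Hermitian form $H(v,w):=B(Jv,w)+iB(v,w)$ and the Bargmann--Fock space $\mathcal F^2$ of $J$-holomorphic functions $F$ with $\int|F(v)|^2e^{-\pi H(v,v)}<\infty$.

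For a real skew $4\times4$ matrix $b$ let $b^*$ be its Hodge dual, so that $bb^*=b^*b=-\Pf(b)I$. Let $E$ be the space of pairs $e=(b,\beta)$ with $\beta\in\R$, equipped with the quadratic form
$$
(e,e):=\Pf b-\beta^2
$$
of signature $(3,4)$. Put
$$
\gamma_e:=\begin{pmatrix}-\beta I&b^*\\ b&\beta I\end{pmatrix},\qquad
\mathsf G:=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad
B_e(v,w):=v^T\mathsf G\gamma_ew .
$$
Each $B_e$ is alternating, and
\begin{equation}\label{eq:cl}
\gamma_e\gamma_{e'}+\gamma_{e'}\gamma_e=-2(e,e')I.
\end{equation}

\begin{definition}
Let $e_1,e_2,e\in E$ be mutually orthogonal, with $(e_1,e_1)=(e_2,e_2)=1$ and $(e,e)=\lambda>0$. After interchanging $e_1$ and $e_2$ if necessary, $(\gamma_{e_1}\gamma_{e_2},B_e)$ is a Hermitian structure on $\R^8$ (Lemma \ref{le:cay}). We call it a Cayley structure of level $\lambda$, and the quotient $\R^8/\Gamma_0$ a Cayley torus.
\end{definition}

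Since $|\det\gamma_e|=\lambda^4$, the covolume and density measured by $H$ are
\begin{equation}\label{eq:dens}
|\Gamma_0|=16\lambda^2,\qquad D(S_0)=\frac{3}{8\lambda^2}.
\end{equation}

\medskip\noindent
\textbf{Theorem A.} \emph{For every Cayley structure of level $\lambda$ the following hold.
\begin{itemize}
\item[(1)] If $\lambda\le3/4$, then $S_0$ is not a set of interpolation for $\mathcal F^2$.
\item[(2)] If $\lambda\ge3/5$, then some nonzero function in $\mathcal F^2$ vanishes on $S_0$.
\item[(3)] If the plane $\R e_1+\R e_2$ has a basis whose $14$ coordinates are algebraically independent over $\Q$, then $\Gamma_0$ is transcendental.
\end{itemize}}

\medskip\noindent
\textbf{Remark.} \emph{Every Cayley torus carries a nonzero rational class of type $(2,2)$, the Cayley form $\sum\pm B_f\wedge B_f$, where $f$ runs over an orthonormal basis of $E$ and the sign is $(f,f)$. Thus these tori do not satisfy the stronger, Hodge-theoretic, condition used in \cite{LTW}. In case (3) no analytic cycle represents this class.}

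\medskip

We first prove (1) and (2) on a class of tori which do have subvarieties.

\begin{definition}
Let $(J_0,b)$ be a Hermitian structure on $\R^4$ and let $\lambda:=\Pf b-\beta^2>0$. We call $(J_0\oplus(-J_0^T),B_{(b,\beta)})$ a split structure of level $\lambda$ and height $\beta$.
\end{definition}

For a split structure, $\R^8/\Z^8$ is the product of a two-dimensional torus and its dual. Put
$$
\lambda_*:=(9+\sqrt{60})/28=0.598\ldots<3/5.
$$

\medskip\noindent
\textbf{Theorem B.} \emph{Fix $1/4<\lambda<3/4$. For every split structure of level $\lambda$ and sufficiently large height, $S_0$ is not a set of interpolation for $\mathcal F^2$. If $\lambda>\lambda_*$, it is not a set of sampling either.}

\subsection{Part II: Gaussian Gabor frames}

Under the Bargmann transform, $(g,S)$ is a frame, a Riesz sequence or complete exactly when $S$ is a set of sampling, interpolation or uniqueness for $\mathcal F^2$. The dual of a simple non-algebraic torus is again simple and non-algebraic, and $\C^n/\Lambda^\circ$ is dual to $\C^n/\Lambda$ when $\Lambda^\circ$ is the symplectic dual lattice. So Theorem A and Lemma \ref{le:tr} also give a statement about the transcendental pairs of \cite{LW}.

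\begin{corollary}
There are a lattice $\Lambda\subset\R^8$ with $|\Lambda|=144/25<6$ and six time-frequency shifts $g_1,\dots,g_6$ of $g$, at half-periods that are distinct modulo $\Lambda$, such that $(iI,\Lambda)$ is a transcendental pair and $\{\pi_sg_j:s\in\Lambda,\ 1\le j\le6\}$ is not complete in $L^2(\R^4)$.
\end{corollary}

\section{Preliminaries}

\subsection{Bounded relations and bounded functions}

Fix a Hermitian structure on $\R^8$ and a periodic set $S$. We consider two properties.
\begin{itemize}
\item[(R)] There is a bounded nonzero sequence $(c_s)_{s\in S}$ with
$$
\sum_{s\in S}c_sF(s)e^{-\pi H(s,s)/2}=0
$$
for every reproducing kernel $F=e^{\pi H(\cdot,w)}$.
\item[(V)] There is an entire function $F\not\equiv0$ which vanishes on $S$ and for which $|F(v)|^2e^{-\pi H(v,v)}$ is bounded.
\end{itemize}
The operators
$$
T_aF(v):=F(v+a)e^{-\pi H(v,a)-\pi H(a,a)/2}
$$
translate $|F|^2e^{-\pi H}$ and permute the kernels up to scalars. Hence both properties are unchanged when $S$ is translated. The weak limits of translates of $S$ are again translates of $S$. So the characterizations of Gabor frames and Riesz sequences by weak limits \cite[Section 5]{GOR} take the following form.

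\begin{theorem}\label{th:GOR}
$S$ is a set of interpolation for $\mathcal F^2$ if and only if {\rm (R)} fails. It is a set of sampling if and only if {\rm (V)} fails.
\end{theorem}

\begin{lemma}\label{le:closed}
For fixed $S$, each of {\rm (R)} and {\rm (V)} defines a closed set of Hermitian structures.
\end{lemma}

\begin{proof}
Let $(J_k,B_k)\to(J,B)$. Given relations $c^k$, normalize them by $\sup|c^k_s|=1$. After a translation by a period, $|c^k_s|\ge1/2$ for some $s$ in a fixed fundamental domain. A subsequence converges pointwise to a nonzero sequence. The weighted kernels have uniform Gaussian decay, so the limit is a relation.

Given functions $F_k$, normalize the weighted supremum to $1$ and translate in the same way. Identify the $k$-th structure with the limit structure by a linear map tending to the identity. Montel's theorem gives a nonzero limit as in (V).
\end{proof}

\subsection{Theta functions}

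\begin{lemma}\label{le:theta}
Let $S$ be $\Gamma$-periodic and let $\mathcal L$ be a line bundle of class $B$ on $\R^8/\Gamma$. If the evaluation map $H^0(\mathcal L)\to\bigoplus_{s\in S/\Gamma}\mathcal L_s$ is not injective, then {\rm (V)} holds. If it is not surjective, then {\rm (R)} holds.
\end{lemma}

\begin{proof}
By the Appell--Humbert theorem, sections are entire functions $\vartheta$ with $T_\gamma\vartheta=\chi(\gamma)\vartheta$ for $\gamma\in\Gamma$, where $|\chi|=1$. Then $|\vartheta|^2e^{-\pi H}$ is periodic, which gives the first claim.

For every kernel $F$, the series $\sum_\gamma\chi(\gamma)^{-1}T_\gamma F$ converges to a section. Apply to it a nonzero functional which annihilates the image of the evaluation map. The result is a relation as in (R), with $|c_s|$ periodic.
\end{proof}

\subsection{Rational twists}

Let $X$ be an abelian variety, $\mathcal G$ a bounded complex of coherent sheaves and $\Psi\in NS(X)_\Q$, viewed as a Hermitian form. We say that $\mathcal G\langle\Psi\rangle$ is \emph{concentrated in degree $i$} if
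$$
H^j(X',f^*\mathcal G\otimes\mathcal N)=0,\qquad j\ne i,
$$
for all isogenies $f:X'\to X$ and all line bundles $\mathcal N$ of class $f^*\Psi$. Cohomology is a direct summand of the cohomology of any pull-back by an isogeny. It is therefore enough to test those $f$ which factor through a given isogeny. Put $\chi(\mathcal G\langle\Psi\rangle):=\int_X{\rm ch}(\mathcal G)e^\Psi$.

By the index theorem \cite[\S16]{Mum}, a nondegenerate $\mathcal O\langle\Psi\rangle$ is concentrated in the degree equal to the number of negative eigenvalues of $\Psi$. A simple semihomogeneous bundle $A$ becomes a direct sum of copies of a line bundle after an isogeny \cite[Section 7]{Muk}. For questions of vanishing, tensoring with $A$ thus amounts to twisting by its slope $c_1(A)/{\rm rk}\,A$.

\begin{lemma}\label{le:square}
Let $X=X_1\times X_2$ and suppose that $\Psi_1:=\Psi|_{X_1}$ is nondegenerate with $k$ negative eigenvalues. Let $\Psi_2$ be the Schur complement of $\Psi_1$ in $\Psi$, and let $\mathcal G$ be a complex on $X_2$. Then
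$$
\chi({\rm pr}_2^*\mathcal G\langle\Psi\rangle)=\chi(\mathcal O\langle\Psi_1\rangle)\,\chi(\mathcal G\langle\Psi_2\rangle).
$$
If $\mathcal G\langle\Psi_2\rangle$ is concentrated in degree $i$, then ${\rm pr}_2^*\mathcal G\langle\Psi\rangle$ is concentrated in degree $i+k$.
\end{lemma}

\begin{proof}
The $\Psi$-orthogonal complement of $X_1$ is rational. So for sufficiently divisible $N$ there is an isogeny $(x_1,x_2)\mapsto(Nx_1+\psi x_2,Nx_2)$ which pulls $\Psi$ back to $N^2(\Psi_1\oplus\Psi_2)$, and it can be made to factor through any given isogeny. A line bundle of this class is an exterior product. Now apply the K\"unneth formula.
\end{proof}

\section{Cayley tori}

\subsection{Cayley structures and transcendence}

\begin{lemma}\label{le:cay}
For $e_1,e_2,e$ as in the definition, $J:=\gamma_{e_1}\gamma_{e_2}$ is a complex structure preserving $B_e$, and $B_e(Jv,v)$ is definite. If $e_1$ and $e_2$ are orthogonal to $e_0:=(0,-1)$, the Cayley structure is split, of height $(e,e_0)$.
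\end{lemma}

\begin{proof}
By \eqref{eq:cl}, $J^2=-I$, $J$ commutes with $\gamma_e$, and $J^T\mathsf G=-\mathsf GJ$. So $J$ preserves $B_e$, and $B_e(Jv,v)$ is a nondegenerate quadratic form.

Up to interchanging $e_1$ and $e_2$, any triple can be deformed to $(b_1,0),(b_2,0),(b_3,0)$, where the $b_k=b_k^*$ are the self-dual quaternion units with $b_1b_2=b_3$. For this triple $B_e(Jv,v)=|v|^2$. The signature is constant along the deformation.

Finally, if $e_k=(b_k,0)$ for $k=1,2$, then $J=b_1^*b_2\oplus b_1b_2^*$, and $b_1b_2^*=-b_2b_1^*=-(b_1^*b_2)^T$.
\end{proof}

\begin{lemma}\label{le:tr}
Under the assumption of Theorem A\,(3), the Cayley torus is simple and has trivial N\'eron--Severi group. In particular $\Gamma_0$ is transcendental.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the given basis. Then $J$ is a real multiple of $[\gamma_{v_1},\gamma_{v_2}]$. By algebraic independence, a rational linear condition satisfied by $J$ is satisfied by all commutators $[\gamma_v,\gamma_{v'}]$. These generate the image of the even Clifford algebra of $E$. That algebra is simple of dimension $64$, so its image is ${\rm End}(\R^8)$.

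Hence there is no nontrivial rational $J$-invariant subspace. If $\mathsf GA$ is the matrix of a rational alternating form of type $(1,1)$, then $A$ commutes with $J$ and so is a scalar. Since $\mathsf G$ is symmetric, $A=0$.

By Ueno's theorem \cite[\S10]{Ueno}, a simple torus with a proper subvariety of positive dimension is an abelian variety. This is excluded here.
\end{proof}

\subsection{Approximation by split structures}

Call two Hermitian structures \emph{equivalent} if they differ by an element of $GL_8(\Z)$ congruent to $I$ modulo $2$. Such a matrix preserves $S_0$. So (R) and (V) for $S_0$ depend only on the equivalence class.

\begin{proposition}\label{pr:dense}
Every Cayley structure of level $\lambda$ is a limit of structures equivalent to split structures of level $\lambda$ whose heights tend to $+\infty$.
\end{proposition}

\begin{proof}
Let $f,h\in E$ be integral with $(f,f)=(f,h)=0$. Then $(\gamma_f\gamma_h)^2=0$, and for even $k$ the matrix $u_k:=I+k\gamma_f\gamma_h$ lies in $SL_8(\Z)$, is congruent to $I$ modulo $2$, and preserves $\mathsf G$. By \eqref{eq:cl}, we have $u_k\gamma_eu_k^{-1}=\gamma_{u_k\cdot e}$, where
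$$
u_k\cdot e:=e+2k\big((f,e)h-(h,e)f\big)-2k^2(f,e)(h,h)f
$$
is an isometry of $E$. So $u_k$ takes Cayley structures to equivalent Cayley structures of the same level.

We have $k^{-2}u_k\cdot e_0\to-2(f,e_0)(h,h)f$. Since $f^\perp/f$ has signature $(2,3)$, the number $(h,h)$ can have either sign. The rational null vectors $f$ with $(f,e_0)\ne0$ are dense in the real null cone. Consequently every real null vector $f\neq0$ is a limit of vectors $f_j=\varepsilon_j\,g_j\cdot e_0$, where $\varepsilon_j>0$ and each $g_j$ is a matrix of the above type. Here $\varepsilon_j\to0$, because $(f_j,f_j)=-\varepsilon_j^2$.

Now let $e_1,e_2,e$ be given. The space $\{e_1,e_2\}^\perp$ has signature $(1,4)$, so it contains a null vector $f$ with $(f,e)>0$. Choose $f_j\to f$ as above. The vectors
$$
e_i-\frac{(e_i,f_j)}{(e,f_j)}\,e,\qquad i=1,2,
$$
are orthogonal to $f_j$ and tend to $e_i$. Apply the Gram--Schmidt process to them and to $e$. This gives triples $(e_1^j,e_2^j,e^j)\to(e_1,e_2,e)$ of level $\lambda$, with $e_1^j,e_2^j\perp g_j\cdot e_0$ and $(e^j,g_j\cdot e_0)\to+\infty$. Apply $g_j^{-1}$ and Lemma \ref{le:cay}.
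\end{proof}

\section{Products of dual abelian surfaces}\label{se:K}

In this section we prove Theorem B. Fix a split structure with $e=(b,\beta)$ and level $\lambda$. Write
$$
T:=\R^8/\Z^8=Y\times\hat Y,\qquad Y:=(\R^4,J_0)/\Z^4,
$$
and let $\mathcal P$ be the Poincar\'e bundle, normalized to have class $B_{e_0}$. Until the last subsection $e$ is rational, so that $Y$ is an abelian surface.

Put $a:=\sqrt{\Pf b}$, so that $a^2=\lambda+\beta^2$. Let $\omega=|\cdot|^2$ be the Hermitian form of $b/a$; it gives $Y$ volume one. On $\hat Y$ use the complex coordinate $w$ defined by $\alpha=-(b/a)w$. Then the Hermitian forms of $B_{e_0}$ and $B_e$ are
\begin{equation}\label{eq:forms}
2\re\langle x,w\rangle\qquad\text{and}\qquad a(|x|^2+|w|^2)-2\beta\re\langle x,w\rangle .
\end{equation}

\subsection{The complex $\mathcal K$ and the six half-periods}

Let $\mathcal I$ be the ideal sheaf of the origin of $Y$. On $Y\times T$, with coordinates $(y,x,\alpha)$, put
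$$
\mathcal E:=(x+y)^*\mathcal I\otimes(y,\alpha)^*\mathcal P.
$$
This sheaf is flat over $T$. Its restriction $\mathcal E_u$ to $Y\times\{u\}$, $u=(x,\alpha)$, is the ideal of $-x$ tensored with the flat bundle $\mathcal P_\alpha$. Let $\iota$ be the involution $y\mapsto-y$ and define the perfect complexes
$$
\mathcal K:=R{\rm pr}_{T*}\RHom(\iota^*\mathcal E,\mathcal E),\qquad \mathcal W:=\RHom(\mathcal K,\mathcal O_T).
$$
The sixteen translates $S_j:=S_0+(0,j)$, $j\in\{0,1\}^4$, cover every point of $\Z^8$ exactly six times.

\begin{lemma}\label{le:six}
There are morphisms $\sigma_j:\mathcal O_T\to\mathcal W$ for $j\in\{0,1\}^4$, and $\tau_u:\mathcal W\to\mathcal O_u$ for $u\in T[2]$, such that $\tau_u\sigma_j\ne0$ if and only if $u\in\frac12S_j$.
\end{lemma}

\begin{proof}
Let $k\in\{0,1\}^4$. The section $\{k/2\}\times T$ is fixed pointwise by $\iota$, so $\iota^*\mathcal E$ and $\mathcal E$ have the same derived restriction to it. Restriction followed by the trace gives a morphism $\rho_k:\mathcal K\to\mathcal O_T$.

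Let $u=(p/2,q/2)\in T[2]$. The natural isomorphism $\phi_u:\iota^*\mathcal E_u\to\mathcal E_u$ is, by base change, an element of $H^0$ of the derived fibre of $\mathcal K$ at $u$. Pairing with it defines $\tau_u$. The number $\rho_k(\phi_u)$ is the alternating trace of $\phi_u$ on ${\rm Tor}_*(\mathcal E_u,\C_{k/2})$.

The involution acts on the fibre of $\mathcal P_{q/2}$ at $k/2$ by $(-1)^{q\cdot k}$. For the ideal $\mathfrak m$ of $p/2$, the alternating trace is $1$ at the other fixed points. At $p/2$ it is $-2-1=-3$, since ${\rm Tor}_0=\mathfrak m/\mathfrak m^2$ and ${\rm Tor}_1=\bigwedge^2(\mathfrak m/\mathfrak m^2)$. Thus
$$
\rho_k(\phi_u)=(-1)^{q\cdot k}(1-4\delta_{kp}).
$$

Put $Q(k):=k_1k_2+k_3k_4$, and let $\sigma_j$ be the dual of $\sum_k(-1)^{Q(k)+j\cdot k}\rho_k$. Since $\sum_k(-1)^{Q(k)+q\cdot k}=4(-1)^{Q(q)}$, the map $\tau_u\sigma_j$ is evaluation at $u$ multiplied by
$$
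m_j(u):=4\Big((-1)^{Q(q+j)}-(-1)^{Q(p)+p\cdot(q+j)}\Big).
$$
Finally,
$$
Q(p)+Q(q)+p\cdot q=(p_1+q_2)(p_2+q_1)+(p_3+q_4)(p_4+q_3).
$$
Compare with \eqref{eq:S0}.
\end{proof}

\subsection{The Euler characteristic}

Choose $N$ such that $2B_e$ is integral on $N\Z^8$. Let $\pi_N:T_N:=\R^8/N\Z^8\to T$ be the covering, and let $\mathcal L$ be a line bundle of class $4B_e$ on $T_N$. Put
$$
n_0:=256N^8,\qquad \mu:=\lambda-\tfrac14,\qquad \nu:=\lambda+\tfrac14,\qquad \eta:=2(\tfrac34-\lambda)^2.
$$
The set $\pi_N^{-1}T[2]$ has $n_0$ points, and $h^0(\mathcal L)=n_0\lambda^2$.

Writing $\mathcal I^\vee$ for the derived dual, we have
$$
\RHom(\iota^*\mathcal E,\mathcal E)=(x-y)^*\mathcal I^\vee\otimes^L(x+y)^*\mathcal I\otimes(y,\alpha)^*\mathcal P^2.
$$
Consider the isogeny $Y\times T_N\to Y\times Y\times\hat Y$ given by $y_1=x-y$, $y_2=x+y$. It has degree $16N^8$. The cohomology of $\pi_N^*\mathcal K\otimes\mathcal L^{-1}$ is that of the pull-back of $\mathcal I^\vee\boxtimes\mathcal I$ by this isogeny, tensored with a line bundle. By \eqref{eq:forms}, the class of that line bundle is the pull-back of
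$$
\Psi:=2\re\langle y_2-y_1,w\rangle-a|y_1+y_2|^2-4a|w|^2+4\beta\re\langle y_1+y_2,w\rangle.
$$
The restriction of $\Psi$ to $\hat Y$ is $-4a|w|^2$. Completing the square in $w$ leaves
$$
\frac{|(2\beta-1)y_1+(2\beta+1)y_2|^2}{4a}-a|y_1+y_2|^2.
$$
This is the form $M\otimes\omega$ on $Y\times Y$, where
\begin{equation}\label{eq:M}
M:=\frac1a\begin{pmatrix}-\beta-\mu&-\nu\\-\nu&\beta-\mu\end{pmatrix},\qquad\det M=-1.
\end{equation}

\begin{lemma}\label{le:chi}
$\chi(T_N,\pi_N^*\mathcal K\otimes\mathcal L^{-1})=(1-\eta)n_0$.
\end{lemma}

\begin{proof}
Both $\mathcal I$ and $\mathcal I^\vee$ have Chern character $1-[{\rm pt}]$. Hence
$$
\chi\big((\mathcal I^\vee\boxtimes\mathcal I)\langle M\otimes\omega\rangle\big)=(\det M)^2-M_{11}^2-M_{22}^2+1=\frac{2(\lambda-\mu^2)}{a^2}.
$$
By Lemma \ref{le:square} we must multiply by $(4a)^2$, and then by the degree $16N^8$. It remains to note that $2(\lambda-\mu^2)=1-\eta$.
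\end{proof}

\subsection{A vanishing theorem}

Let $r\ge2$ be an integer and $d:=r(r-1)$. Consider the integral forms
$$
L:=dx_1\wedge dx_2+d\;dx_3\wedge dx_4,\qquad L':=dx_1\wedge dx_3+dx_2\wedge dx_4 .
$$
They are orthogonal and span a primitive lattice of signature $(1,1)$. Take a very general orthonormal pair $b_1,b_2$ of positive vectors in their orthogonal complement. The forms of type $(1,1)$ for $J_0=\pm b_1^*b_2$ are those orthogonal to $b_1$ and $b_2$. For one choice of sign we obtain an abelian surface $Y_r$ with
$$
NS(Y_r)=\Z L\oplus\Z L',
$$
on which $L$ is a polarization of type $(1,d)$.

\begin{lemma}\label{le:res}
On $Y_r$ there is an exact sequence $0\to A'\to A\to\mathcal I\to0$, where $A$ and $A'$ are simple semihomogeneous bundles of slopes $-\ell$ and $-\ell'$, with $\ell:=L/r$ and $\ell':=L/(r-1)$.
\end{lemma}

\begin{proof}
For $k\mid d$, a simple semihomogeneous bundle of slope $-L/k$ has rank $k$ \cite[Theorem 7.11]{Muk}. So we have slope-semistable bundles $A$ and $A'$ with Chern characters $(r,-L,r-1)$ and $(r-1,-L,r)$. The slope $L/d$ of $A'^\vee\otimes A$ is ample and $\chi(A'^\vee\otimes A)=1$. Hence there is a nonzero map $A'\to A$.

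All $L$-degrees on $Y_r$ are multiples of $L^2$. Let the image have rank $k\le r-1$ and degree $-mL^2$. Semistability gives $1/r\le m/k\le1/(r-1)$, which forces $m=1$ and $k=r-1$. So the map is injective.

The saturation of $A'$ in $A$ has negative degree, by semistability of $A$, and degree at least $-L^2$. It therefore has the same degree as $A'$ and agrees with it in codimension one. Since $A'$ is locally free, the two are equal. The cokernel is thus torsion free with Chern character $(1,0,-1)$. It is the ideal of a point tensored with a flat line bundle. Translating and twisting gives the lemma.
\end{proof}

The long exact sequence and the index theorem give, for $h\in NS(Y_r)_\Q$,
\begin{equation}\label{eq:conc}
\mathcal I\langle h\rangle\ \text{is concentrated in degree }
\begin{cases}0&\text{if }h>\ell',\\ 1&\text{if }0<h<\ell.\end{cases}
\end{equation}
In the second case the vanishing in degree $2$ follows from that for $\mathcal O\langle h\rangle$.

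\begin{proposition}\label{pr:van}
Fix $1/4<\lambda<3/4$. For every sufficiently large real $\beta$, with $a:=\sqrt{\lambda+\beta^2}$, there are an integer $r$ and a neighbourhood $U$ of $(aL/\sqrt d,\beta)$ in $NS(Y_r)_\R\times\R$ with the following property. For every rational $e\in U$ and every $\mathcal L$ of class $4B_e$ over $Y=Y_r$,
\begin{equation}\label{eq:van}
H^i(T_N,\pi_N^*\mathcal K\otimes\mathcal L^{-1})=0,\qquad i\ne4.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{le:square} it is enough to show that $(\mathcal I^\vee\boxtimes\mathcal I)\langle M\otimes\omega\rangle$ is concentrated in degree $2$. There is a triangle $\mathcal I^\vee\to A^\vee\to A'^\vee\to\mathcal I^\vee[1]$. So it suffices that $(A^\vee\boxtimes\mathcal I)\langle M\otimes\omega\rangle$ be concentrated in degree $2$, and $(A'^\vee\boxtimes\mathcal I)\langle M\otimes\omega\rangle$ in degree $1$.

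Complete the square in $y_1$. The two Schur complements are
$$
h:=M_{22}\omega-M_{12}^2\,\omega(M_{11}\omega+\ell)^{-1}\omega,\qquad
h':=M_{22}\omega-M_{12}^2\,\omega(M_{11}\omega+\ell')^{-1}\omega.
$$
By Lemma \ref{le:square} and \eqref{eq:conc}, we only need the inequalities
\begin{equation}\label{eq:ineq}
M_{11}\omega+\ell<0,\qquad h>\ell',\qquad M_{11}\omega+\ell'>0,\qquad 0<h'<\ell.
\end{equation}
These make sense for real $e$ and are open conditions. We verify them at the centre of $U$, where $\omega=L/\sqrt d$. There $\ell=\theta\omega$ and $\ell'=\theta^{-1}\omega$, with $\theta=\sqrt{1-1/r}$.

Since $0<\mu<1/2$, we can fix $\kappa$ with $\mu<\kappa<1/2$. Take $r:=\lceil a/(2\kappa)\rceil$. Up to errors $O(a^{-2})$ as $\beta\to+\infty$, formula \eqref{eq:M} gives
$$
\theta^{\pm1}=1\mp\frac\kappa a,\qquad
M_{11}+\theta=-\frac{\kappa+\mu}a,\qquad
M_{11}+\theta^{-1}=\frac{\kappa-\mu}a,
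$$
$$
\frac h\omega=1+\frac1a\Big(\frac{\nu^2}{\kappa+\mu}-\mu\Big),\qquad
\frac{h'}\omega=1-\frac1a\Big(\frac{\nu^2}{\kappa-\mu}+\mu\Big).
$$
For large $a$, all of \eqref{eq:ineq} follows from $0<\kappa-\mu<\kappa+\mu<\nu$. The last inequality holds because $\nu=\mu+1/2$.
\end{proof}

\subsection{From vanishing to the rank estimate}

\begin{proposition}\label{pr:rank}
Let $e=(b,\beta)$ be rational, of level $1/4<\lambda<3/4$. Suppose that for one complex structure compatible with $b$, \eqref{eq:van} holds for all $\mathcal L$ of class $4B_e$. Then, for every $J_0$ compatible with $b$, the set $S_0$ has property {\rm (R)}. If $\lambda>\lambda_*$, it also has property {\rm (V)}.
\end{proposition}

\begin{proof}
The compatible $J_0$ form a Siegel upper half-space, over which $Y$, $T_N$ and $\mathcal K$ vary holomorphically. So does a suitable $\mathcal L$: take the pull-back of the Poincar\'e bundle of $T_N$ by $(1,\varphi)$, where $\varphi:T_N\to\hat T_N$ is given by $2B_e$. By semicontinuity, \eqref{eq:van} holds outside a proper analytic subset. In view of Lemma \ref{le:closed}, we may assume that it holds for $J_0$.

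Serre duality and Lemma \ref{le:chi} now give
$$
h^0(\pi_N^*\mathcal W\otimes\mathcal L)=(1-\eta)n_0.
$$
The morphisms $\tau_u$ define a map from this space to $\bigoplus_v\mathcal L_v$, where $v$ runs over the $n_0$ points of $\pi_N^{-1}T[2]$. Let $\mathcal R$ be the annihilator of its image. Then $\dim\mathcal R\ge\eta n_0>0$.

Let $\Sigma_j:=\frac12S_j/N\Z^8$, a set of $\frac38n_0$ points. By Lemma \ref{le:six}, for every $c\in\mathcal R$ the functional $(m_j(\pi_Nv)\,c_v)_v$ annihilates $H^0(\mathcal L)$, and $m_j(\pi_Nv)\neq0$ exactly on $\Sigma_j$.

Choose $\dim\mathcal R$ points whose coordinates are linearly independent on $\mathcal R$. Each of them lies in six of the sixteen sets $\Sigma_j$, so some $\Sigma_j$ contains at least $\frac38\dim\mathcal R$ of them. For this $j$,
\begin{equation}\label{eq:rank}
{\rm rank}\Big(H^0(\mathcal L)\to\bigoplus_{v\in\Sigma_j}\mathcal L_v\Big)\le\frac38(1-\eta)\,n_0 .
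\end{equation}
So the evaluation map is not surjective. It is not injective if $\lambda^2>\frac38(1-\eta)$, that is, if $14\lambda^2-9\lambda+\frac38>0$. This holds for $\lambda>\lambda_*$.

Lemma \ref{le:theta} gives the required properties for $\frac12S_j$ and the form $4B_e$. A dilation and a translation give them for $S_0$ and $B_e$.
\end{proof}

\subsection{Proof of Theorem B}

We shall use the following consequence of Ratner's orbit closure theorem \cite{Rat} (compare \cite{EV}). \emph{Let $b$ be a real skew $4\times4$ matrix with $\Pf b>0$ which is not proportional to a rational one. Then its orbit under any subgroup of finite index in $SL_4(\Z)$ is dense among the skew matrices with the same Pfaffian.}

Indeed, the stabilizer $Sp_4(\R)$ of $b$ is generated by unipotent elements and is a maximal connected subgroup of $SL_4(\R)$. Its orbit in the space of lattices is thus either dense, or closed of finite volume. In the second case, Borel's density theorem makes $b$ proportional to a rational form.

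\begin{proof}[Proof of Theorem B]
By Theorem \ref{th:GOR} we must prove (R), and also (V) when $\lambda>\lambda_*$. Fix one of the two properties. Call $(b,\beta)$ \emph{obstructed} if the property holds for all $J_0$ compatible with $b$.

The obstructed pairs form a closed set. To see this, note that if $b_k\to b$ then $b_k=g_k^Tbg_k$ with $g_k\to I$. So every $J_0$ compatible with $b$ is a limit of structures compatible with $b_k$, and Lemma \ref{le:closed} applies.

Let $\beta$ be large and let $U$ be as in Proposition \ref{pr:van}. Shrink $U$ so that the level stays in $(1/4,3/4)$, and above $\lambda_*$ in the case of (V). By Proposition \ref{pr:rank}, the rational points of $U$ are obstructed. Hence all its points are. Since $NS(Y_r)$ has rank two, $U$ contains a pair $(b,\beta)$ with $\Pf b=a^2$ and $b$ not proportional to a rational form.

Let $g\in SL_4(\Z)$ be congruent to $I$ modulo $2$. The matrix $g\oplus(g^T)^{-1}$ preserves $S_0$ and pulls $B_{(b,\beta)}$ back to $B_{(g^Tbg,\beta)}$. So $(g^Tbg,\beta)$ is obstructed. By the density statement above, so is every pair $(b',\beta)$ with $\Pf b'=a^2$. These give all split structures of level $\lambda$ and height $\beta$.
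\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem A}

Let $1/4<\lambda<3/4$. By Theorem B, Proposition \ref{pr:dense} and Lemma \ref{le:closed}, every Cayley structure of level $\lambda$ has property (R). It also has property (V) if $\lambda>\lambda_*$.

Property (R) extends to $\lambda=3/4$ by Lemma \ref{le:closed}. For $\lambda\le1/4$ we have $D(S_0)>1$, which already rules out interpolation \cite{Lin}. This proves (1).

For $\lambda\ge3/5$, rescale $e$ to a level strictly between $\lambda_*$ and $3/5$. The function given by (V) at that level belongs to $\mathcal F^2$ at level $\lambda$. This proves (2). Part (3) is Lemma \ref{le:tr}. \qed

\subsection{Proof of Theorem \ref{th:1}}

The pairs of vectors spanning a positive plane form a nonempty open subset of $E\times E$. So there is a Cayley structure as in Theorem A\,(3). Let $A:\R^8\to\C^4$ be a unitary identification, and put $\Gamma:=A\Gamma_0$ and $S:=AS_0$. A dilation of $S$ amounts to a rescaling of $e$. By \eqref{eq:dens}, the levels $3/4$ and $3/5$ correspond to the densities $2/3$ and $25/24$. Now apply Theorem A. \qed

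\subsection{Proof of Theorem \ref{th:2}}

The map $A$ is supplied by Theorem \ref{th:1}. To construct $A'$, use on $\Z^8$ the integral coordinates
$$
j_1:=p_1+q_2,\quad j_2:=p_2+q_1,\quad m_1:=j_1+p_3+q_4,\quad m_2:=j_2+p_4+q_3,\quad q_1,\dots,q_4.
$$
In these coordinates $S_0$ is the set where $m_1m_2+m_1j_2+m_2j_1$ is odd. The fibre over $(m_1,m_2)$ is empty when both numbers are even. Otherwise $(j_1,j_2)$ runs over a coset of a sublattice of index two. Put
$$
A_0(p,q):=\big(c_1(m_1+im_2),\ c_2(j_1+ij_2),\ c_3(q_1+iq_2),\ c_3(q_3+iq_4)\big),
$$
where the $c_k>0$ are determined by $3/(4c_1^2)=1/(2c_2^2)=1/c_3^2=\delta^{1/4}$. Then $A_0S_0$ has density $\delta$. Its projection to the first coordinate, and its successive nonempty fibres, are planar periodic sets of density $\delta^{1/4}$.

If $\delta>1$, apply the one-dimensional theorem \cite{Seip,SW} in the variables $z_4,z_3,z_2,z_1$ in turn. It shows that (V) fails.

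If $\delta<1$, the planar sets are sets of interpolation for a weight $\pi t|z|^2$ with $t<1$. Given $s\in A_0S_0$, take the product of the four corresponding Lagrange functions. This is an entire function $F$ which equals $1$ at $s$ and vanishes on the rest of $A_0S_0$, and $|F|e^{-\pi|z|^2/2}$ has Gaussian decay. By the reproducing formula, any relation as in (R) also annihilates $F$, so $c_s=0$. Thus (R) fails.

By Lemma \ref{le:closed}, the same property fails for all maps near $A_0$. Transcendental lattices are dense among those of a given covolume, because simple non-algebraic tori are. So we can choose $A'$ near $A_0$ with $A'\Gamma_0$ transcendental and $D(A'S_0)=\delta$. Theorem \ref{th:GOR} completes the proof. \qed

\section{A non transcendental example}

At one Cayley structure the number $3/4$ can be seen directly. Identify $\Z^8$ with $\Z[i]^4$ through the coordinates $p_1+ip_2$, $q_1+iq_2$, $p_3+ip_4$, $q_3+iq_4$, and take $H=\sqrt\lambda\,|z|^2$. Fix the first two complex coordinates so that $(p_1+q_2)(p_2+q_1)$ is odd. The corresponding slice of $S_0$ is the subset of $\Z[i]^2$ where $(p_3+q_4)(p_4+q_3)$ is even. Measured by $H$, it has density $3/(4\lambda)$, so it is not a set of interpolation when $\lambda\le3/4$.

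Here the failure comes from a subtorus. Theorem A says that it survives, up to the same level, on tori which have no subvarieties at all.

\end{document}
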